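\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{\bf The residual empirical process of convex M-estimators and an application to shape-constrained regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inference on the error distribution of a regression model rests on a uniform expansion of the empirical distribution function of the residuals. We study this expansion for estimators that minimize a convex loss plus a convex penalty. Neither function has to be smooth, and the design is arbitrary. Under regularity conditions on the error density, the expansion holds whenever the total squared estimation error and a version of Stein's degrees of freedom are $o_P(\sqrt n)$. For estimators over a bounded convex function class we obtain a necessary and sufficient condition: the local Rademacher average at radius $n^{-1/4}$ must be $o(n^{-1/2})$. Every such Donsker class qualifies, even if its subgraphs do not form a Donsker class. The results apply to the lasso, to least squares and quantile regression under shape constraints, and to the independence process of isotonic residuals. The main tool is an exponential inequality proved by a change of variables.
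\end{abstract}

\section{Introduction}

In a regression model $Y_i=m(X_i)+\eps_i$ the errors are not observed, and questions about their distribution function $F$ have to be answered from residuals $\hat\eps_i=Y_i-\hat m(X_i)$. The basic tool is the expansion
\begin{equation}\label{classic}
\frac1n\sum_{i=1}^nI\{\hat\eps_i\le y\}=\frac1n\sum_{i=1}^nI\{\eps_i\le y\}+\frac{f(y)}n\sum_{i=1}^n\big(\hat m(X_i)-m(X_i)\big)+o_P(n^{-1/2}),
\end{equation}
uniformly in $y$, where $f$ is the error density. It is classical for parametric models [see Koul (2002)]. For kernel and local polynomial smoothers, results of this form are due to Akritas and Van Keilegom (2001), M\"uller et al.\ (2009) and Neumeyer and Van Keilegom (2010). They are the starting point for goodness-of-fit tests [Khmaladze and Koul (2009)] and for tests of independence of errors and covariates [Einmahl and Van Keilegom (2008), Neumeyer (2009)].

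Many estimators in current use are not smoothers but solutions of convex programs. Examples are isotonic and convex regression, total variation regularization, the lasso, and their robust and quantile versions. This paper asks for which of them (\ref{classic}) is true.

The usual proof places $\hat m$ in a class $\M$ for which the indicators $I\{Y\le y+g(X)\}$, $y\in\R$, $g\in\M$, form a Donsker class. This demands much more than the Donsker property of $\M$. For H\"older balls on $[0,1]^d$ it requires smoothness $s>d$ instead of $s>d/2$. It fails even for bounded monotone functions of one variable, whose subgraphs are lower layers in the plane [see Dudley (1999), ch.\ 12]. For monotone regression, Birke and Neumeyer (2013) work with rearranged kernel estimators, and we know of no proof of (\ref{classic}) for the isotonic least squares estimator. Van der Vaart and Wellner (2007) remark that conditions of Donsker type appear close to best possible unless more is known about the estimator.

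Models of growing dimension show a similar gap. Portnoy (1986) and Mammen (1996) found that in linear models with $p$ parameters a bias appears once $p$ reaches the order $\sqrt n$. Chen and Lockhart (2001), who allow arbitrary designs and general estimators, need $p^3\log^2p=o(n)$. Chatterjee et al.\ (2015) treat the adaptive lasso. For general convex penalties, Bellec and Shen (2022) describe the law of a single residual under Gaussian design, but not the process at the scale $n^{-1/2}$.

We give two answers. The first concerns arbitrary convex M-estimators and designs: (\ref{classic}) holds if the total squared error and the (weighted) degrees of freedom of the fit are $o_P(\sqrt n)$. No entropy condition and no sample splitting are involved. The second concerns estimators over a bounded convex class $\M$, where we determine exactly when (\ref{classic}) holds. The criterion does not depend on the loss. It turns out to be the small-radius condition in the characterization of Donsker classes by Gin\'e and Zinn (1984).

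Several ingredients have a history. The divergence of a fit enters through integration by parts as in Stein (1981), Meyer and Woodroofe (2000) and Bellec and Zhang (2021). Chen et al.\ (2022) use stability of an estimator in place of entropy, for finitely many moment conditions. Applying the Jacobian formula to a perturbation of the identity is familiar from Gaussian analysis [see \"Ust\"unel and Zakai (2000)], and our injectivity argument is that for the $P$-functions of Mor\'e and Rheinboldt (1973). The new step is a perturbation whose Jacobian determinant controls the residual process, with constants that depend on neither the loss nor the penalty.

Section 2 introduces the estimators and assumptions. Section 3 contains the exponential inequality and the general expansion, and Section 4 the characterization for function classes with its applications. Section 5 concludes. The proofs follow in three appendices.

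\section{The regression model, convex M-estimators and assumptions}

We observe
\begin{equation}\label{model}
Y_i=\mu_i+\eps_i,\qquad \mu_i=m(X_i),\qquad i=1,\dots,n.
\end{equation}
The covariates may be fixed or random, and the vector of errors is independent of them. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_q$ for the $L^q$-norm of a random variable. The letters $c,C$ denote positive constants that may change from line to line.

Let $\rho:\R\to[0,\infty)$ be convex with $\rho(x)\to\infty$ for $|x|\to\infty$, and let $\rho'$ be its right derivative. Let $\pen:\R^n\to[0,\infty]$ be convex, lower semicontinuous and not identically infinite. It may depend on the covariates, but not on the responses. The \emph{convex M-estimator} $\hat\mu=\hat\mu(Y)$ minimizes
\begin{equation}\label{crit}
Q(\theta)=\sum_{i=1}^n\rho(Y_i-\theta_i)+\pen(\theta),\qquad\theta\in\R^n.
\end{equation}
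The minimizers form a compact convex set. If there is more than one, we take the one closest to $Y$. Constraints are expressed by infinite values of the penalty. Put
\[
\hat\eps_i=Y_i-\hat\mu_i,\qquad T_i=\hat\mu_i-\mu_i,\qquad h_i=\frac{\partial\hat\mu_i}{\partial Y_i}.
\]
By Lemma \ref{tame} the leverage $h_i$ exists almost everywhere and lies in $[0,1]$. The sum $\sum_ih_i$ is Stein's estimate of the degrees of freedom.

For a density $f$ with distribution function $F$, and for $x$ with $f(x)>0$, define
\begin{equation}\label{kappa}
\kappa(x)=\frac1{f(x)}\max\Big\{(1-F(x))\sup_{z<x}f(z),\ F(x)\sup_{z\ge x}f(z)\Big\}.
\end{equation}
Our results are expressed through
\[
R_n=\sum_{i=1}^nT_i^2\qquad\mbox{and}\qquad D_n=\sum_{i=1}^n\kappa(\eps_i)h_i .
\]
The following conditions on the errors will be used, where $\eps_1$ stands for a generic error.

\begin{enumerate}[label=(\textbf{A\arabic*})]
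\item\label{A1} The errors are i.i.d.\ with a density $f$ that does not depend on $n$ and is Lipschitz continuous on $\R$ with constant $L$. The set $\{f>0\}$ is an interval.
\item\label{A2} For some $\gamma\in(0,1)$ we have $\kappa(x)\le C\,(F(x)\wedge(1-F(x)))^{-\gamma}$ on $\{f>0\}$.
\item\label{A3} For some $q>2$ we have $E|f'(\eps_1)/f(\eps_1)|^q<\infty$.
\end{enumerate}

\begin{rem}\rm
If $f$ is log-concave, then $f/(1-F)$ is nondecreasing and $f/F$ is nonincreasing. Hence $\kappa\le1$, and $D_n$ is at most the observable quantity $\sum_ih_i$. All three conditions hold for normal, logistic and Laplace errors and for finite normal mixtures. They also hold for $t$-distributions with $\nu>1$ degrees of freedom, where $\kappa(x)\le C(1+|x|)$ and $\gamma=1/\nu$. $\blacksquare$
\end{rem}

\section{An exponential inequality and the expansion of the residual process}

The first result holds for every $n$ and allows the errors to have different distributions.

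\begin{theo}\label{ineq}
Let the errors be independent. Suppose that $\eps_i$ has a bounded density $f_i$ which is positive and continuous on an open interval and zero elsewhere. Let $F_i$ be its distribution function, define $\kappa_i$ by (\ref{kappa}), and put
\[
\xi_i(y)=I\{\hat\eps_i\le y\}-F_i(y+T_i)-I\{\eps_i\le y\}+F_i(y).
\]
Let $s_1,\dots,s_n$ be real numbers with $|s_i|(1+\sup_x\kappa_i(x))\le1/2$. Then every convex M-estimator satisfies, for each $y\in\R$,
\begin{equation}\label{exp}
E\exp\Big(\sum_{i=1}^n\big[s_i\xi_i(y)-s_i^2\xi_i(y)^2-2|s_i|\kappa_i(\eps_i)h_i\big]\Big)\le1 .
\end{equation}
\end{theo}

All results of this section are proved in Appendix A.

\begin{rem}\rm
For a fit that ignores the responses, the $\xi_i(y)$ are independent and centered, the $h_i$ vanish, and (\ref{exp}) is a self-normalized Bernstein inequality. The last term in the exponent is thus the whole price for computing the fit and the residuals from the same data. $\blacksquare$
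\end{rem}

For $w\in[-1,1]^n$ consider the weighted remainder
\[
U_n(w,y)=\sum_{i=1}^nw_i\big[I\{\hat\eps_i\le y\}-I\{\eps_i\le y\}-f(y)T_i\big].
\]
With $\mathbf 1=(1,\dots,1)$, expansion (\ref{classic}) means that $\sup_y|U_n(\mathbf 1,y)|=o_P(\sqrt n)$. We call sets $\W_n\subset[-1,1]^n$ \emph{admissible} if they depend on the data only through the covariates and have at most $Cn^C$ elements. Indicators of orthants in $\R^d$, evaluated at the covariates, are an example.

\begin{theo}\label{main}
Assume \ref{A1} and \ref{A2}. The regression function, the loss and the penalty may depend on $n$. If $R_n=o_P(\sqrt n)$ and $D_n=o_P(\sqrt n)$, then for all admissible $\W_n$
\begin{equation}\label{weighted}
\max_{w\in\W_n}\,\sup_{y\in\R}|U_n(w,y)|=o_P(\sqrt n).
\end{equation}
\end{theo}

\begin{rem}\rm
For least squares in a linear model of rank $p$ with centered errors, $ER_n=p\,E\eps_1^2$ and $ED_n=p\,E\kappa(\eps_1)$. The order $\sqrt n$ in Theorem \ref{main} is therefore the one at which the bias found by Portnoy (1986) and Mammen (1996) sets in. $\blacksquare$
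\end{rem}

Centering the residuals removes the estimator from the limit. Let $\hat F^c_n$ be the empirical distribution function of $\hat\eps_i-n^{-1}\sum_j\hat\eps_j$, $i=1,\dots,n$, and put
\[
\chi_y(x)=I\{x\le y\}-F(y)+f(y)x .
\]

\begin{cor}\label{eff}
If in addition $E\eps_1=0$ and $E\eps_1^2<\infty$, then uniformly in $y$
\[
\sqrt n\big(\hat F_n^c(y)-F(y)\big)=\frac1{\sqrt n}\sum_{i=1}^n\chi_y(\eps_i)+o_P(1).
\]
This process converges weakly in $\ell^\infty(\R)$ to a centered Gaussian process with covariance $E[\chi_y(\eps_1)\chi_z(\eps_1)]$.
\end{cor}

M\"uller et al.\ (2004) identified $\chi_y$ as the efficient influence function in the nonparametric regression model. Here it is attained without undersmoothing.

As a first example let $\mu=Z\beta$, where $Z$ is a fixed $n\times p$ matrix with columns of norm at most $\sqrt n$, and $\beta$ has support $S$ of size $s_0$. We impose the usual compatibility condition: for a constant $\phi>0$, $s_0|Zv|^2\ge n\phi^2|v_S|_1^2$ whenever $|v_{S^c}|_1\le3|v_S|_1$. The lasso is $\hat\mu=Z\hat\beta$, where $\hat\beta$ minimizes $\frac12|Y-Zb|^2+\lambda_n|b|_1$.

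\begin{cor}\label{lasso}
Assume \ref{A1} and \ref{A2}, let $E\eps_1=0$, and let $\eps_1$ and $f'(\eps_1)/f(\eps_1)$ be sub-Gaussian. Take $\lambda_n=A\sqrt{n\log(np)}$ with a sufficiently large constant $A$. If $s_0\log(np)=o(\sqrt n)$, then the lasso satisfies (\ref{weighted}) and the conclusion of Corollary \ref{eff}.
\end{cor}

No lower bound on the nonzero coefficients is required, and the lasso need not select the right variables.

\section{Convex function classes and shape constraints}

Now let $X_1,\dots,X_n$ be i.i.d., and write $\|g\|=(Eg(X_1)^2)^{1/2}$. The estimator $\hat m$ minimizes $\sum_i\rho(Y_i-g(X_i))$ over $g\in\M$, with ties broken as in Section 2. The covariate distribution, $m$, $\M$ and $\rho$ do not depend on $n$.

\begin{enumerate}[label=(\textbf{M\arabic*})]
\item\label{M1} The class $\M$ is convex and contains $m$. The functions in $\G=\M-m$ are bounded in absolute value by a constant $B$. The sets $\{(g(X_1),\dots,g(X_n)):g\in\M\}$ are closed, and every function in $\M$ is a pointwise limit of a sequence from a fixed countable subclass.
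\item\label{M2} For $\eta(x)=|\rho'(x-B)|+|\rho'(x+B)|$ we have $E\eta(\eps_1)^q<\infty$ with some $q>2$. Further $P(\rho'(\eps_1)\ne0)>0$ and
\[
ct^2\le E[\rho(\eps_1-t)-\rho(\eps_1)]\le Ct^2\qquad\mbox{for }|t|\le B.
\]
\end{enumerate}
We may take the same $q$ in \ref{A3} and \ref{M2}. For least squares, \ref{M2} means $E\eps_1=0$ and $E|\eps_1|^q<\infty$. For $\tau$-quantile regression it holds under \ref{A1} if $F(0)=\tau$ and $f(0)>0$.

With independent random signs $\sigma_1,\dots,\sigma_n$, independent of the covariates, define
\[
\omega_n(\delta)=E\sup_{g\in\G,\,\|g\|\le\delta}\Big|\sum_{i=1}^n\sigma_ig(X_i)\Big| .
\]

\begin{theo}\label{iff}
Under \ref{A1}--\ref{A3}, \ref{M1} and \ref{M2} the following statements are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item Expansion (\ref{classic}) holds uniformly in $y$.
\item Expansion (\ref{weighted}) holds for all admissible $\W_n$.
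\item $R_n=o_P(\sqrt n)$ and $D_n=o_P(\sqrt n)$.
\item $\omega_n(n^{-1/4})=o(\sqrt n)$.
\end{enumerate}
They are true whenever $\M$ is a Donsker class for the law of $X_1$.
\end{theo}

Appendix B contains the proofs for this section.

\begin{rem}\rm
Suppose that $\G=-\G$ and that $\G$ is pregaussian. By the theorem of Gin\'e and Zinn (1984) [see Ledoux and Talagrand (1991), Theorem 14.6], condition (iv) is then equivalent to the Donsker property. For such classes the residual process has its classical expansion if and only if $\M$ itself is Donsker. $\blacksquare$
\end{rem}

For the standard smoothness and shape constraints the criterion can be evaluated.

\begin{cor}\label{examples}
Assume \ref{A1}--\ref{A3} and \ref{M2} with $B=2$, and let $X_1$ be uniform on $[0,1]^d$.
\begin{enumerate}[label=\rm(\alph*)]
\item Let $\M$ be the unit ball of the H\"older space of order $s>0$, and let $m$ have norm less than one. Then (\ref{classic}) holds if and only if $s>d/2$.
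\item Let $\M$ consist of the right-continuous, coordinatewise nondecreasing functions with values in $[-1,1]$. Let $m$ have continuous positive partial derivatives and $\sup|m|<1$. Then (\ref{classic}) holds if and only if $d=1$.
\item Let $\M$ consist of the convex $1$-Lipschitz functions with values in $[-1,1]$. Let $m$ have a continuous positive definite Hessian, $\sup|m|<1$ and $\sup|\nabla m|<1$. Then (\ref{classic}) holds if and only if $d\le3$.
\end{enumerate}
The ``if'' parts hold for every $m\in\M$ and every covariate distribution on $[0,1]^d$.
\end{cor}

Finally we consider the ordinary isotonic least squares estimator, which involves neither a bandwidth nor a bound on $m$. Let $X_1$ be real with continuous distribution function $F_X$, and let $\hat F_X$ be the empirical distribution function of the covariates. Tests of independence of errors and covariates use the process
\[
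S_n(t,y)=\frac1{\sqrt n}\sum_{i=1}^n\big(I\{X_i\le t\}-\hat F_X(t)\big)I\{\hat\eps_i\le y\}.
\]

\begin{cor}\label{iso}
Assume \ref{A1}--\ref{A3}, $E\eps_1=0$ and $E|\eps_1|^q<\infty$. Let $m$ be bounded and strictly increasing. Then for the isotonic residuals, uniformly in $t$ and $y$,
\[
S_n(t,y)=\frac1{\sqrt n}\sum_{i=1}^n\big(I\{X_i\le t\}-F_X(t)\big)\chi_y(\eps_i)+o_P(1).
\]
Hence $S_n$ converges weakly in $\ell^\infty(\R^2)$ to a centered Gaussian process with covariance $(F_X(s\wedge t)-F_X(s)F_X(t))\,E[\chi_y(\eps_1)\chi_z(\eps_1)]$.
\end{cor}

The function $m$ may be discontinuous. The limit law of $\sup_{t,y}|S_n(t,y)|$ depends only on $F$.

\section{Conclusion}

For convex M-estimators the residual process is controlled by the estimation error and the degrees of freedom, whatever the entropy of the subgraphs may be. For bounded convex classes this gave a necessary and sufficient condition for the classical expansion. Necessity was proved only in that setting. It concerns the uncorrected residuals and does not exclude other root-$n$ consistent estimators of $F$. Nonconvex estimators, estimated scale functions and tuning parameters chosen from the responses are not covered.

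\appendix

\section{Proof of the inequality and the general expansion}

The auxiliary lemmas used here and in Appendix B are proved in Appendix C. Convexity enters this appendix through a single property of a map $\theta:\R^n\to\R^n$:
\begin{equation}\label{P}
\mbox{for all }x\ne x'\mbox{ there is an }i\mbox{ with }x_i\ne x_i'\mbox{ and }\ 0\le\frac{\theta_i(x)-\theta_i(x')}{x_i-x_i'}\le1 .
\end{equation}
We call a map \emph{tame} if it is the pointwise limit of a sequence of locally Lipschitz maps satisfying (\ref{P}). The $i$-th component of a tame map is nondecreasing and $1$-Lipschitz in $x_i$. If we fix some arguments of a tame map and drop the corresponding components, the resulting map is again tame. By Lemma \ref{tame}, $T=(T_1,\dots,T_n)$ is a tame function of the errors for given covariates.

\medskip

{\bf Proof of Theorem \ref{ineq}.}
We condition on the covariates and prove (\ref{exp}) for every tame map $T$, with $\hat\eps_i=\eps_i-T_i$ and $h_i=\partial_iT_i$. In the first two steps $T$ is locally Lipschitz and satisfies (\ref{P}).

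\emph{Step 1: an injective map into the unit cube.} Let $I_i=\{f_i>0\}$ and $\Gamma(u,v)=u\wedge v-uv$. For $x\in I_i$ and $z\in\R$ put
\[
\varphi_i(x,z)=F_i(x)+s_i\big[\Gamma(F_i(x),F_i(z))-\Gamma(F_i(x),F_i(y))\big].
\]
This function is Lipschitz. Its values lie in $(0,1)$, because $0\le\Gamma(u,v)\le u\wedge(1-u)$ and $|s_i|\le1/2$. If $x\notin\{y,z\}$ and $z$ is not an endpoint of $I_i$, then $\varphi_i$ is differentiable at $(x,z)$, with
\[
\partial_x\varphi_i=f_i(x)\,[1+s_ie_i(x,z)],\qquad\partial_z\varphi_i=f_i(x)\,s_ic_i(x,z),
\]
where
\begin{align*}
e_i(x,z)&=I\{x\le z\}-F_i(z)-I\{x\le y\}+F_i(y),\\
c_i(x,z)&=f_i(z)\big(I\{z<x\}-F_i(x)\big)/f_i(x).
\end{align*}
We have $|e_i|\le1$, since $I\{x\le z\}-I\{x\le y\}$ and $F_i(z)-F_i(y)$ cannot have opposite signs. Also $|c_i(x,z)|\le\kappa_i(x)$. Thus $\partial_x\varphi_i+\vartheta\,\partial_z\varphi_i\ge f_i(x)/2$ for $\vartheta\in[0,1]$. Integration along segments gives
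\begin{equation}\label{incr}
\varphi_i(x',z')-\varphi_i(x,z)\ge\tfrac12\big(F_i(x')-F_i(x)\big)>0\quad\mbox{if }x<x',\ \ 0\le z'-z\le x'-x .
\end{equation}
For segments lying in one of the finitely many exceptional lines, (\ref{incr}) follows by continuity.

Define $\Phi:\prod_iI_i\to(0,1)^n$ by $\Phi_i(x)=\varphi_i(x_i,y+T_i(x))$. Given $x\ne x'$, take the index $i$ from (\ref{P}). Then $\Phi_i(x)\ne\Phi_i(x')$ by (\ref{incr}). So $\Phi$ is injective and locally Lipschitz, and the area formula yields
\begin{equation}\label{area}
\int|\det D\Phi(x)|\,dx\le1 .
\end{equation}

\emph{Step 2: the determinant.} For all but countably many $y$, almost surely no $y+T_i$ equals $\eps_i$ or an endpoint of $I_i$. Fix such a $y$, and let $J$ be the Jacobian matrix of $T$ at $\eps$. By the chain rule, almost surely,
\[
D\Phi(\eps)=\diag(f_i(\eps_i))\,\big[\diag(a_i)(\mathrm{Id}-J)+\diag(b_i)J\big],
\]
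with $a_i=1+s_i\xi_i(y)$ and $b_i=a_i+s_ic_i(\eps_i,y+T_i)$. Both numbers are at least $1/2$, and $J_{ii}=h_i$. By (\ref{area}) and Lemma \ref{det},
\[
E\prod_{i=1}^na_i^{1-h_i}b_i^{h_i}\le1 .
\]
Now (\ref{exp}) follows from $\log(1+u)\ge u-u^2$ for $|u|\le1/2$ and from $|\log b_i-\log a_i|\le2|s_i|\kappa_i(\eps_i)$.

\emph{Step 3: passage to the limit.} Let $T$ be the pointwise limit of maps $T^{(j)}$ as above. Denote the exponents in (\ref{exp}) by $W$ and $W_j$. They are bounded uniformly in $j$. For all but countably many $y$ we have $Ee^{W_j}\le1$ for all $j$, and $P(\hat\eps_i=y)=0$ for all $i$. For these $y$, $\xi^{(j)}_i(y)\to\xi_i(y)$ almost surely.

The integral of $\partial_iT_i^{(j)}$ over a box is an integral of bounded increments of $T_i^{(j)}$. It therefore converges to the integral of $\partial_iT_i$. All these derivatives lie in $[0,1]$, so the convergence extends to integrals against any function in $L^1(\R^n)$. Consequently
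\[
1\ge Ee^{W_j}\ge E\big[e^W(1+W_j-W)\big]\longrightarrow Ee^W .
\]
Since $W$ is bounded and right-continuous in $y$, the inequality holds for every $y$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{main}.}
Put $S(w,y)=\sum_iw_i\xi_i(y)$. By \ref{A1},
\begin{equation}\label{taylor}
|F(y+t)-F(y)-f(y)t|\le Lt^2/2,
\end{equation}
so that $|U_n(w,y)-S(w,y)|\le LR_n/2$. It suffices to bound $S$. By splitting the weights into positive and negative parts we may assume $w_i\in[0,1]$.

\emph{Step 1: reduction to a grid.} Let $y_j=F^{-1}(j/n)$ for $0<j<n$, $y_0=-\infty$ and $y_n=\infty$. At $\pm\infty$ both $S$ and $f$ vanish. Put $H(y)=\sum_i[F(y+T_i)+I\{\eps_i\le y\}]$. The functions $H$ and $S(w,\cdot)+H$ are nondecreasing, and hence
\[
\sup_y|S(w,y)|\le\max_j|S(w,y_j)|+\max_j\big(H(y_j)-H(y_{j-1})\big).
\]
From $|(f^2)'|\le2Lf$ we get $|f(y_j)-f(y_{j-1})|^2\le|f^2(y_j)-f^2(y_{j-1})|\le2L/n$. Together with (\ref{taylor}) this shows
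\[
\sum_i\big[F(y_j+T_i)-F(y_{j-1}+T_i)\big]\le1+\sqrt{2LR_n}+LR_n .
\]
The largest number of errors in one cell $(y_{j-1},y_j]$ is $O_P(\log n)$. So the largest increment of $H$ is $o_P(\sqrt n)$.

\emph{Step 2: the quadratic term.} If $I\{\hat\eps_i\le y\}\ne I\{\eps_i\le y\}$, then $|T_i|>n^{-1/6}$ or $|\eps_i-y|\le n^{-1/6}$. The density is bounded, and the empirical distribution function of the errors is within $O_P(n^{-1/2})$ of $F$. Therefore
\begin{equation}\label{quad}
\begin{split}
\sup_y\sum_i|\xi_i(y)|&\le n^{1/3}R_n+\sup_y\sum_iI\{|\eps_i-y|\le n^{-1/6}\}+\sqrt{nR_n}\,\sup f\\
&=O_P(n^{5/6}).
\end{split}
\end{equation}

\emph{Step 3: truncation and union bound.} Choose $\beta\in(\frac12,\frac1{2\gamma})$ and $\alpha\in(\beta\gamma\vee\frac13,\frac12)$. Let $N$ be the set of indices with $n^{-\beta}<F(\eps_i)<1-n^{-\beta}$. Its complement has $O_P(n^{1-\beta})$ elements. We condition on the covariates, on $N$ and on the errors outside $N$. The remaining errors are then i.i.d.\ with a truncated distribution function $\tilde F$, and $(T_i)_{i\in N}$ is a tame function of them.

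Let $\tilde\kappa$ and $\tilde\xi_i$ be formed with $\tilde F$. One has $\sup|\tilde F-F|\le n^{-\beta}$, so $|\tilde\xi_i-\xi_i|\le2n^{-\beta}$. For large $n$ also $\tilde F\le2F$ and $1-\tilde F\le2(1-F)$. Thus $\tilde\kappa\le2\kappa\le Cn^{\beta\gamma}$ on the truncated support. Hence (\ref{exp}) applies with $s_i=\pm n^{-\alpha}w_i$ for large $n$.

By Markov's inequality the exponent in (\ref{exp}) exceeds $x_n=\log(2n^2\,\#\W_n)$ with probability at most $e^{-x_n}$. So with probability at least $1-1/n$ we have, for all $w\in\W_n$ and all $j$,
\[
\Big|\sum_{i\in N}w_i\tilde\xi_i(y_j)\Big|\le n^{-\alpha}\sum_{i\in N}|\tilde\xi_i(y_j)|+4D_n+n^\alpha x_n .
\]
In view of (\ref{quad}),
\[
\max_{w,j}|S(w,y_j)|\le4D_n+O_P\big(n^{5/6-\alpha}+n^\alpha\log n+n^{1-\beta}\big),
\]
which is $o_P(\sqrt n)$. \hfill$\Box$

\medskip

{\bf Proof of Corollary \ref{eff}.}
Let $F_n$ be the empirical distribution function of the errors, and let bars denote sample means. We have $|\bar T|\le(R_n/n)^{1/2}=o_P(n^{-1/4})$. The mean residual $r_n=\bar\eps-\bar T$ is of the same order. By Theorem \ref{main}, uniformly in $y$,
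\[
\hat F_n^c(y)=F_n(y+r_n)+f(y+r_n)\bar T+o_P(n^{-1/2}).
\]
By \ref{A1} and asymptotic equicontinuity of $\sqrt n(F_n-F)$, the right-hand side equals $F_n(y)+f(y)(r_n+\bar T)+o_P(n^{-1/2})$. Since $r_n+\bar T=\bar\eps$, this is the expansion. Weak convergence follows from Donsker's theorem. \hfill$\Box$

\medskip

{\bf Proof of Corollary \ref{lasso}.}
The lasso is a convex M-estimator with $\pen(\theta)=\lambda_n\inf\{|b|_1:Zb=\theta\}$. Let $\psi$ be as in Lemma \ref{df} and $\Psi=(\psi(\eps_i))_{i\le n}$. Its entries are centered and sub-Gaussian. For large $A$ the event
\[
\Omega=\{|Z^t\eps|_\infty\le\lambda_n/2,\ |Z^t\Psi|_\infty\le\lambda_n\}
\]
has probability at least $1-n^{-2}$. The standard oracle inequality [B\"uhlmann and van de Geer (2011), Theorem 6.1] states that
\[
R_n+2\lambda_n|\hat\beta-\beta|_1\le16\lambda_n^2s_0/(n\phi^2)=o(\sqrt n)\qquad\mbox{whenever }|Z^t\eps|_\infty\le\lambda_n/2 .
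\]
On $\Omega$ this bounds both $R_n$ and $|\Psi^tT|$. The fitted values are a proximal map of $Y$ and hence $1$-Lipschitz. Comparison with the case $\eps=0$ gives $|T|\le|\eps|+o(n^{1/4})$. By the Cauchy--Schwarz inequality $E[|\Psi^tT|I_{\Omega^c}]=O(1)$. Lemma \ref{df} now shows $ED_n=o(\sqrt n)$, and Theorem \ref{main} applies. \hfill$\Box$

\section{Proof of the characterization and its consequences}

For a function $k$ on $\R\times[-B,B]$ put
\begin{equation}\label{V}
V_n(k,\delta)=\sup_{g\in\G,\,\|g\|\le\delta}\Big|\sum_{i=1}^n\big[k(\eps_i,g(X_i))-Ek(\eps_1,g(X_1))\big]\Big| .
\end{equation}
We say that $k$ has \emph{slope bound} $\lambda$ if $k(x,0)=0$ and $|k(x,t)-k(x,t')|\le\lambda(x)|t-t'|$ for all $x,t,t'$. For instance, $\ell(x,t)=\rho(x-t)-\rho(x)$ has slope bound $\eta$. Differentiating $E\ell(\eps_1,t)$ at zero shows that \ref{M2} implies $E\rho'(\eps_1)=0$.

Write $\hat g=\hat m-m$, so that $T_i=\hat g(X_i)$. If $\|\hat g\|$ is not measurable, it is replaced by its measurable cover. Suppose that $\|\hat g\|>\delta$. Then $g=\delta\hat g/\|\hat g\|$ lies in $\G$, and $\sum_i\ell(\eps_i,g(X_i))\le0$ by convexity. The lower bound in \ref{M2} therefore gives
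\begin{equation}\label{basic}
\|\hat g\|>\delta\quad\Longrightarrow\quad V_n(\ell,\delta)\ge cn\delta^2 .
\end{equation}

{\bf Proof of Theorem \ref{iff}.}
Theorem \ref{main} shows that (iii) implies (ii), and (i) is a special case of (ii).

\emph{(iv) implies (iii).} By (iv), for every $a>0$ there is a $b$ such that
\[
\omega_j(n^{-1/4})\le\omega_j(j^{-1/4})\le a\sqrt j+b\qquad\mbox{for all }j\le n .
\]
Lemma \ref{max} thus provides a sequence $e_n\to0$ with
\begin{equation}\label{small}
\|V_n(k,un^{-1/4})\|_q\le e_n(1\vee u)\|\lambda(\eps_1)\|_q\sqrt n
\end{equation}
for all $u>0$ and all $k$ with slope bound $\lambda$. Let $\zeta_n=n^{1/4}\|\hat g\|$. By (\ref{basic}) and (\ref{small}), $P(\zeta_n>u)\le(Ce_n(1\vee u)/u^2)^q$. Since $q>2$, it follows that $E\zeta_n^2\to0$.

Take $k(x,t)=t^2$. On $\{\zeta_n\le1\}$ we have $R_n\le\sqrt n\,\zeta_n^2+V_n(k,n^{-1/4})$, and so $R_n=o_P(\sqrt n)$. Next take $k(x,t)=\psi(x)t$ with $\psi$ from Lemma \ref{df}. Here $\psi(\eps_1)$ is centered and lies in $L^q$ by \ref{A3}. The function $\hat g/(1\vee\zeta_n)$ belongs to $\G$ and has norm at most $n^{-1/4}$. Hence
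\[
ED_n\le E\sum_i\psi(\eps_i)T_i\le E\big[(1\vee\zeta_n)V_n(k,n^{-1/4})\big]=o(\sqrt n)
\]
by the Cauchy--Schwarz inequality and (\ref{small}).

\emph{(i) implies (iv).} Suppose that (iv) fails. Consider the decrease of the loss achieved by the fit,
\[
\Lambda_n=-\sum_i\ell(\eps_i,T_i)=\sup_{g\in\G}\Big(-\sum_i\ell(\eps_i,g(X_i))\Big).
\]
We show that $\Lambda_n$ is large along a subsequence and that it is close to an integral of $U_n(\mathbf 1,\cdot)$.

\emph{Step 1: choice of the subsequence.} The function $\omega_n$ is positive and nondecreasing. Since $\G$ is convex and contains zero, $\omega_n(\delta)/\delta$ is nonincreasing. So $\omega_n$ is continuous, there is a unique $\delta_n>0$ with $\omega_n(\delta_n)=n\delta_n^2=:b_n$, and
\begin{equation}\label{fix}
\omega_n(\delta)\le n\delta_n(\delta\vee\delta_n)\qquad\mbox{for all }\delta>0 .
\end{equation}
By (\ref{fix}), $b_n=o(\sqrt n)$ would imply (iv). Hence $\limsup b_n/\sqrt n>0$. We can therefore find $c_0\in(0,1]$ and a subsequence along which
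\[
b_n/\sqrt n\ge c_0\Big(1\vee\max_{j\le n}b_j/\sqrt j\Big).
\]
This is clear if $b_j/\sqrt j$ is bounded, and otherwise we use its record times. From now on $n$ runs through this subsequence. For $j\le n$, (\ref{fix}) gives
\[
\omega_j(\delta_n)\le b_j\vee(jb_n/n)\le c_0^{-1}b_n\sqrt{j/n}.
\]
By Lemma \ref{max} and $n^{1/q}\le b_n/c_0$,
\begin{equation}\label{critical}
\|V_n(k,u\delta_n)\|_q\le Cu\|\lambda(\eps_1)\|_q\,b_n
\end{equation}
for all $u\ge1$ and all $k$ with slope bound $\lambda$. With (\ref{basic}) this yields $\|\hat g\|=O_P(\delta_n)$.

\emph{Step 2: a lower bound for $\Lambda_n$.} Let
\[
Z_n=\sup_{g\in\G,\,\|g\|\le\delta_n}\sum_i\rho'(\eps_i)g(X_i)\ \ge0 .
\]
The variables $\sigma_i=\mathrm{sign}(\eps_i-F^{-1}(1/2))$ are random signs. The function $\rho'$ is nondecreasing, and $\rho'(\eps_i)$ is centered and not almost surely zero. Hence $E[\rho'(\eps_i)\mid\sigma_i]=c_1\sigma_i$ with $c_1>0$. Jensen's inequality and the symmetry of the signs give $EZ_n\ge c_1\omega_n(\delta_n)/2=c_1b_n/2$. Moreover $\|Z_n\|_2\le Cb_n$ by (\ref{critical}). By the Paley--Zygmund inequality there is a constant $p_0>0$ with $P(Z_n\ge c_1b_n/4)\ge3p_0$.

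For $s\in(0,1]$ put $k_s(x,t)=\ell(x,st)/s+\rho'(x)t$. Then $Ek_s(\eps_1,t)\le Cst^2$. Inserting the functions $sg$ with $\|g\|\le\delta_n$ into the supremum that defines $\Lambda_n$, we obtain
\[
\Lambda_n\ge s\big(Z_n-Csb_n-V_n(k_s,\delta_n)\big).
\]
The function $k_s$ has slope bound $\lambda_s(x)=\rho'(x+sB)-\rho'(x-sB)\le\eta(x)$. Since $\rho'$ is almost surely continuous at $\eps_1$, we have $\|\lambda_s(\eps_1)\|_q\to0$ for $s\to0$. Fixing a small $s$ and using (\ref{critical}), we find $c_2>0$ with
\begin{equation}\label{gain}
P(\Lambda_n\ge c_2b_n)\ge2p_0 .
\end{equation}

\emph{Step 3: comparison with the residual process.} For $M>B$ let $v_M(y)=\rho'(y)I\{|y|>M\}$ and
\[
k^M(x,t)=\int_{x-t}^xv_M(y)\,dy-t\,Ev_M(\eps_1).
\]
Because $E\rho'(\eps_1)=0$, we have $\int\rho'(y)U_n(\mathbf 1,y)\,dy=\Lambda_n$. Splitting the integral at $\pm M$ gives
\begin{equation}\label{split}
\Lambda_n=\int_{-M}^M\rho'(y)U_n(\mathbf 1,y)\,dy+\sum_ik^M(\eps_i,T_i).
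\end{equation}
Put $\eta_M(x)=\eta(x)I\{|x|>M-B\}$. Then $k^M$ has slope bound $\eta_M+E\eta_M(\eps_1)$, whose $L^q$-norm tends to zero for $M\to\infty$. Furthermore
\[
\frac d{dt}Ek^M(\eps_1,t)=\int v_M(y)\big(f(y+t)-f(y)\big)dy=\int_0^tE\Big[v_M(\eps_1-r)\frac{f'(\eps_1)}{f(\eps_1)}\Big]dr .
\]
Hence $|Ek^M(\eps_1,t)|\le d_Mt^2$ for $|t|\le B$, where $d_M=E[\eta_M(\eps_1)|f'(\eps_1)|/f(\eps_1)]\to0$ by \ref{A3} and \ref{M2}. On the event $\{\|\hat g\|\le u\delta_n\}$ it follows that
\[
\Big|\sum_ik^M(\eps_i,T_i)\Big|\le V_n(k^M,u\delta_n)+d_Mu^2b_n .
\]
Choose first $u$ and then $M$ large. By (\ref{critical}), the left-hand side is then at most $c_2b_n/2$ with probability at least $1-p_0$. From (\ref{gain}) and (\ref{split}) we conclude that, with probability at least $p_0$,
\[
\sup_y|U_n(\mathbf 1,y)|\int_{-M}^M|\rho'(y)|\,dy\ \ge\ c_2b_n/2\ \ge\ c_0c_2\sqrt n/2 .
\]
This holds along the whole subsequence, so (i) fails.

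\emph{Donsker classes.} By desymmetrization, $\omega_n(\delta)\le2EV_n(k,\delta)+\delta\sqrt n$ with $k(x,t)=t$. For a Donsker class the expected modulus of continuity of the empirical process tends to zero along every sequence of radii tending to zero [van der Vaart and Wellner (1996), Lemmas 2.3.6 and 2.3.11]. Thus $EV_n(k,n^{-1/4})=o(\sqrt n)$, and (iv) follows. \hfill$\Box$

\medskip

{\bf Proof of Corollary \ref{examples}.}
The classes satisfy \ref{M1}. Their bracketing entropies at level $\delta$ are $O(\delta^{-d/s})$ in (a), $O(\delta^{-1})$ in (b) with $d=1$, and $O(\delta^{-d/2})$ in (c) [van der Vaart and Wellner (1996), Section 2.7]. They are therefore Donsker classes in the stated ranges.

For the converse put $s=1$ in (b) and $s=2$ in (c), and suppose that $s\le d/2$. Let $K=\lceil n^{1/(2d)}\rceil$, and let $\varphi\ne0$ be smooth with support in $(0,1)^d$. For arbitrary signs $\tau_j$ define
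\[
g(x)=cn^{-1/4}\sum_{j\in\{0,\dots,K-1\}^d}\tau_j\,\varphi(Kx-j).
\]
Its H\"older norm of order $s$ is $O(cn^{-1/4}K^s)=O(c)$. For small $c$, the conditions on $m$ ensure that $m+g\in\M$, and $\|g\|\le n^{-1/4}$. Maximizing over the signs gives
\[
\omega_n(n^{-1/4})\ge cn^{-1/4}\sum_jE\Big|\sum_i\sigma_i\varphi(KX_i-j)\Big| .
\]
Each inner sum has second moment of exact order $\sqrt n$ and fourth moment $O(n)$. By H\"older's inequality its mean absolute value is at least of order $n^{1/4}$. There are $K^d\ge\sqrt n$ terms, so (iv) fails. \hfill$\Box$

\medskip

{\bf Proof of Corollary \ref{iso}.}
Order the observations by their covariates. The errors remain i.i.d. We use the following facts on isotonic regression [see Robertson et al.\ (1988), ch.\ 1]. The fit is constant on blocks of consecutive indices, where it equals the block mean of the responses. The partial sums of the residuals are nonnegative and vanish at the end of each block. Truncating the fit at $\pm b$ gives the least squares estimator $\tilde\mu$ over nondecreasing functions with values in $[-b,b]$.

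Take $b=\sup|m|+1$. Theorem \ref{iff} applies to $\tilde\mu$, and the class is Donsker. The indices with $\hat\mu_i>b$ form a union of blocks $\{n-K+1,\dots,n\}$, and
\[
0\le\sum_{i>n-K}(\hat\mu_i-b)=\sum_{i>n-K}(Y_i-b)\le\sum_{i>n-K}(\eps_i-1).
\]
By the strong law of large numbers both $K$ and the right-hand side are $O_P(1)$. The same argument applies at the lower end. So $\hat\mu$ and $\tilde\mu$ differ in $O_P(1)$ coordinates, and $\sum_i|\hat\mu_i-\tilde\mu_i|=O_P(1)$. Therefore (\ref{weighted}) and $R_n=o_P(\sqrt n)$ hold for $\hat\mu$ as well.

The weights $w_i=I\{X_i\le t\}-\hat F_X(t)$ form an admissible set and sum to zero. With $T_i=\eps_i-\hat\eps_i$ we get
\[
\sqrt n\,S_n(t,y)=\sum_iw_i\chi_y(\eps_i)-f(y)\sum_{i:X_i\le t}\hat\eps_i+o_P(\sqrt n).
\]
Replacing $\hat F_X$ by $F_X$ in the first sum costs $O_P(1)$. It remains to bound the partial sums of the residuals.

Fix $\delta>0$. Since $m$ is strictly increasing, there is a $c>0$ such that, with probability tending to one, $\mu_j-\mu_i\ge c$ whenever $j-i\ge\delta n/4$. On this event a block of length at least $\delta n$ would force $R_n$ to be at least of order $n$. Hence the longest block has length $o_P(n)$. For $l$ in a block $\{a+1,\dots,a'\}$ with mean error $\bar\eps$, monotonicity of $\mu$ gives
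\[
0\le\sum_{i\le l}\hat\eps_i\le\sum_{a<i\le l}(\eps_i-\bar\eps)\le2\max_{a<j\le a'}\Big|\sum_{a<i\le j}\eps_i\Big| .
\]
By tightness of the partial sum process this is $o_P(\sqrt n)$, uniformly over the blocks. The expansion follows. Its leading term is an empirical process indexed by a Donsker class, which gives the weak convergence. \hfill$\Box$

\section{Technical results}

\begin{lemma}\label{tame}
The map $Y\mapsto\hat\mu(Y)$ of a convex M-estimator is tame.
\end{lemma}

{\bf Proof.}
Convolve $\rho$ with a smooth symmetric density of small support to obtain a smooth convex $\tilde\rho_j\ge\rho$ with $\tilde\rho_j\le\rho+j^{-2}$ on $[-j,j]$. Let $\theta^{(j)}(Y)$ be the unique minimizer of (\ref{crit}) for the loss $\rho_j(x)=\tilde\rho_j(x)+x^2/j$. For $j\ge\max_i|Y_i-\hat\mu_i|$,
\[
Q(\theta^{(j)})+|Y-\theta^{(j)}|^2/j\le Q(\hat\mu)+|Y-\hat\mu|^2/j+n/j^2 .
\]
Thus $|Y-\theta^{(j)}|^2\le|Y-\hat\mu|^2+n/j$ and $Q(\theta^{(j)})\to\min Q$. Every limit point of $\theta^{(j)}$ minimizes $Q$ and is at least as close to $Y$ as $\hat\mu$. Hence $\theta^{(j)}(Y)\to\hat\mu(Y)$.

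Fix $j$, and write $\theta=\theta^{(j)}$ and $r=Y-\theta$. Comparison with a fixed point of finite penalty shows that $r$ is bounded on bounded sets of $Y$. On the corresponding range, $2/j\le\rho_j''\le C$. The vector $(\rho_j'(r_i))_i$ is a subgradient of $\pen$ at $\theta$. Let $\Delta$ denote differences between two distinct data vectors in a bounded set. By monotonicity of subgradients and the mean value theorem,
\begin{equation}\label{mono}
\sum_i\alpha_i\,\Delta r_i\,\Delta\theta_i\ge0\qquad\mbox{with some }\alpha_i\in[2/j,C].
\end{equation}
Inserting $\Delta\theta=\Delta Y-\Delta r$ gives $|\Delta r|\le(Cj/2)|\Delta Y|$. So $\theta$ is locally Lipschitz. If (\ref{P}) failed, then $\Delta r_i\Delta\theta_i<0$ for all $i$ with $\Delta Y_i\ne0$. For the other indices $\Delta r_i\Delta\theta_i=-(\Delta\theta_i)^2\le0$. This contradicts (\ref{mono}). \hfill$\Box$

\begin{lemma}\label{det}
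Let $J$ be the Jacobian matrix of a map satisfying (\ref{P}) at a point of differentiability. For positive numbers $a_i,b_i$,
\[
\det\big[\diag(a_i)(\mathrm{Id}-J)+\diag(b_i)J\big]\ge\prod_{i=1}^na_i^{1-J_{ii}}\,b_i^{J_{ii}} .
\]
\end{lemma}

{\bf Proof.}
Let $x$ be the point and $v\ne0$. Apply (\ref{P}) to $x$ and $x+v/j$, $j=1,2,\dots$. Some index $i$ occurs infinitely often. For this index $v_i\ne0$ and $\vartheta=(Jv)_i/v_i\in[0,1]$. The matrix in the lemma maps $v$ to a vector with $i$-th entry $v_i(a_i(1-\vartheta)+b_i\vartheta)\ne0$. So the determinant has no zero for positive $a_i,b_i$. It equals one if all $a_i=b_i=1$. By continuity it is nonnegative for all $a_i,b_i\ge0$.

By linearity in the rows, the determinant has the form
\[
\sum_{S\subset\{1,\dots,n\}}\pi(S)\prod_{i\notin S}a_i\prod_{i\in S}b_i .
\]
Here $\pi(S)$ is its value at $a_i=I\{i\notin S\}$, $b_i=I\{i\in S\}$. Hence $\pi$ is a probability distribution, namely that of a determinantal point process with kernel $J$. Setting one $a_i$ to zero and all other variables to one shows $\sum_{S\ni i}\pi(S)=J_{ii}$. The assertion is now the inequality between arithmetic and geometric means. \hfill$\Box$

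\begin{lemma}\label{df}
Assume \ref{A1} and $\int|f'|<\infty$. Put $v=(\sup f)f+|f'|$, choose $x_0$ with $\int_{-\infty}^{x_0}v=\int_{x_0}^\infty v$, and let $\psi(x)=\mathrm{sign}(x-x_0)v(x)/f(x)$ on $\{f>0\}$. Then $E\psi(\eps_1)=0$. If $E|\psi(\eps_i)T_i|<\infty$ for all $i$, then
\[
ED_n\le E\sum_{i=1}^n\psi(\eps_i)T_i .
\]
\end{lemma}

{\bf Proof.}
Since $v=0$ almost everywhere outside $\{f>0\}$, the choice of $x_0$ gives $E\psi(\eps_1)=0$. We have $\sup_{z\ge x}f(z)\le\int_x^\infty|f'|$ and $\sup_{z<x}f(z)\le\int_{-\infty}^x|f'|$. So by (\ref{kappa}),
\[
\kappa(x)f(x)\le G(x):=\min\Big\{\int_{-\infty}^xv,\ \int_x^\infty v\Big\}.
\]
Fix the covariates and all errors except $\eps_i=x$. Then $T_i$ is Lipschitz in $x$ with derivative $h_i\ge0$. By Tonelli's theorem,
\[
\int\kappa fh_i\,dx\le\int Gh_i\,dx=\int\psi(x)f(x)\big(T_i(x)-T_i(x_0)\big)dx=\int\psi fT_i\,dx .
\]
Integrate over the other variables and sum over $i$. \hfill$\Box$

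\medskip

The last lemma combines standard inequalities with the usual argument for multiplier processes [see van der Vaart and Wellner (1996), Section 2.9].

\begin{lemma}\label{max}
Assume \ref{M1}, let $q>2$, and let $k$ have slope bound $\lambda$. Suppose that $a,b\ge0$ satisfy $\omega_j(\delta)\le a\sqrt j+b$ for $j=1,\dots,n$. Then for all $u\ge1$
\[
\|V_n(k,u\delta)\|_q\le C_q\,u\,\|\lambda(\eps_1)\|_q\big(a\sqrt n+(b+B)n^{1/q}\big),
\]
where $C_q$ depends only on $q$.
\end{lemma}

{\bf Proof.}
Put $\lambda_i=\lambda(\eps_i)$ and $Z(\delta)=\sup_{g\in\G,\|g\|\le\delta}|\sum_i\sigma_i\lambda_ig(X_i)|$. Symmetrization and the contraction principle [Ledoux and Talagrand (1991), Theorem 4.12] give $\|V_n(k,u\delta)\|_q\le4\|Z(u\delta)\|_q$. Since $g/u\in\G$ for $g\in\G$, we have $Z(u\delta)\le uZ(\delta)$. The Hoffmann-J{\o}rgensen inequality [ibid., Theorem 6.20] states that
\[
\|Z(\delta)\|_q\le C_q\big(EZ(\delta)+B\|\max_i\lambda_i\|_q\big),
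\]
and $\|\max_i\lambda_i\|_q\le n^{1/q}\|\lambda_1\|_q$.

Finally write $\lambda_i=\int_0^\infty I\{\lambda_i>t\}\,dt$, and let $N(t)$ count the indices with $\lambda_i>t$. The errors are independent of the covariates. With $\omega_0=0$ we thus obtain
\[
EZ(\delta)\le\int_0^\infty E\,\omega_{N(t)}(\delta)\,dt\le a\sqrt n\int_0^\infty\sqrt{P(\lambda_1>t)}\,dt+b\,E\max_i\lambda_i .
\]
By Markov's inequality the last integral is at most $\|\lambda_1\|_q\,q/(q-2)$. \hfill$\Box$

\section*{References}

\begin{description}[itemsep=0pt]
\item[M.G.\ Akritas and I.\ Van Keilegom] (2001). \emph{Non-parametric estimation of the residual distribution.} Scand.\ J.\ Statist.\ 28, 549--567.
\item[P.C.\ Bellec and Y.\ Shen] (2022). \emph{Derivatives and residual distribution of regularized M-estimators with application to adaptive tuning.} Conference on Learning Theory. arXiv:2107.05143.
\item[P.C.\ Bellec and C.-H.\ Zhang] (2021). \emph{Second-order Stein: SURE for SURE and other applications in high-dimensional inference.} Ann.\ Statist.\ 49, 1864--1903.
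\item[M.\ Birke and N.\ Neumeyer] (2013). \emph{Testing monotonicity of regression functions -- an empirical process approach.} Scand.\ J.\ Statist.\ 40, 438--454.
\item[P.\ B\"uhlmann and S.\ van de Geer] (2011). \emph{Statistics for High-Dimensional Data.} Springer, Heidelberg.
\item[A.\ Chatterjee, S.\ Gupta and S.N.\ Lahiri] (2015). \emph{On the residual empirical process based on the ALASSO in high dimensions and its functional oracle property.} J.\ Econometrics 186, 317--324.
\item[G.\ Chen and R.A.\ Lockhart] (2001). \emph{Weak convergence of the empirical process of residuals in linear models with many parameters.} Ann.\ Statist.\ 29, 748--762.
\item[Q.\ Chen, V.\ Syrgkanis and M.\ Austern] (2022). \emph{Debiased machine learning without sample-splitting for stable estimators.} Adv.\ Neural Inf.\ Process.\ Syst.\ 35.
\item[R.M.\ Dudley] (1999). \emph{Uniform Central Limit Theorems.} Cambridge University Press.
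\item[J.H.J.\ Einmahl and I.\ Van Keilegom] (2008). \emph{Specification tests in nonparametric regression.} J.\ Econometrics 143, 88--102.
\item[E.\ Gin\'e and J.\ Zinn] (1984). \emph{Some limit theorems for empirical processes.} Ann.\ Probab.\ 12, 929--989.
\item[E.V.\ Khmaladze and H.L.\ Koul] (2009). \emph{Goodness-of-fit problem for errors in nonparametric regression: distribution free approach.} Ann.\ Statist.\ 37, 3165--3185.
\item[H.L.\ Koul] (2002). \emph{Weighted Empirical Processes in Dynamic Nonlinear Models.} Springer, New York.
\item[M.\ Ledoux and M.\ Talagrand] (1991). \emph{Probability in Banach Spaces.} Springer, Berlin.
\item[E.\ Mammen] (1996). \emph{Empirical process of residuals for high-dimensional linear models.} Ann.\ Statist.\ 24, 307--335.
\item[M.\ Meyer and M.\ Woodroofe] (2000). \emph{On the degrees of freedom in shape-restricted regression.} Ann.\ Statist.\ 28, 1083--1104.
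\item[J.\ Mor\'e and W.\ Rheinboldt] (1973). \emph{On P- and S-functions and related classes of n-dimensional nonlinear mappings.} Linear Algebra Appl.\ 6, 45--68.
\item[U.U.\ M\"uller, A.\ Schick and W.\ Wefelmeyer] (2004). \emph{Estimating linear functionals of the error distribution in nonparametric regression.} J.\ Statist.\ Plann.\ Inference 119, 75--93.
\item[U.U.\ M\"uller, A.\ Schick and W.\ Wefelmeyer] (2009). \emph{Estimating the error distribution function in nonparametric regression with multivariate covariates.} Statist.\ Probab.\ Lett.\ 79, 957--964.
\item[N.\ Neumeyer] (2009). \emph{Testing independence in nonparametric regression.} J.\ Multivariate Anal.\ 100, 1551--1566.
\item[N.\ Neumeyer and I.\ Van Keilegom] (2010). \emph{Estimating the error distribution in nonparametric multiple regression with applications to model testing.} J.\ Multivariate Anal.\ 101, 1067--1078.
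\item[S.\ Portnoy] (1986). \emph{Asymptotic behavior of the empiric distribution of M-estimated residuals from a regression model with many parameters.} Ann.\ Statist.\ 14, 1152--1170.
\item[T.\ Robertson, F.T.\ Wright and R.L.\ Dykstra] (1988). \emph{Order Restricted Statistical Inference.} Wiley, Chichester.
\item[C.M.\ Stein] (1981). \emph{Estimation of the mean of a multivariate normal distribution.} Ann.\ Statist.\ 9, 1135--1151.
\item[A.S.\ \"Ust\"unel and M.\ Zakai] (2000). \emph{Transformation of Measure on Wiener Space.} Springer, Berlin.
\item[A.W.\ van der Vaart and J.A.\ Wellner] (1996). \emph{Weak Convergence and Empirical Processes.} Springer, New York.
\item[A.W.\ van der Vaart and J.A.\ Wellner] (2007). \emph{Empirical processes indexed by estimated functions.} IMS Lecture Notes Monogr.\ Ser.\ 55, 234--252.
\end{description}

\end{document}
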